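\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\h}{Homeo(X)}
\newcommand{\e}{\varepsilon}
\newcommand{\aut}{Aut(X,\mathcal B)}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[On periodic approximation in topological full groups]{On periodic approximation in \\ topological full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Medynets says that, for every homeomorphism $T$ of a
Cantor set $X$, the periodic elements of the topological full group
$[[T]]$ are dense in the Borel full group of $T$ for the uniform
topology $\tau$. In particular, homeomorphisms of finite order are
$\tau$-dense in $Homeo(X)$. We give a short self-contained proof,
which quotes no version of the Rokhlin lemma and builds no closed or
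clopen towers. The periodic homeomorphism is obtained by restricting
a continuous map $x\mapsto T^{g(x)}x$, possibly non-invertible, to
the set where a Birkhoff sum of $g$ vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Approximation by periodic transformations is one of the oldest tools
of ergodic theory. Its natural setting is the uniform topology of
Halmos \cite{Hal}, where the distance between two measure-preserving
transformations is the measure of the set on which they differ. By
the Rokhlin lemma \cite{Ro}, every transformation is a limit of
periodic ones in this topology.

An analogous topology $\tau$, for Borel automorphisms and for
homeomorphisms of a Cantor set, was studied in
\cite{B-K,B-D-K 1,B-D-K 2}. For a minimal homeomorphism $T$,
Bezuglyi and Kwiatkowski \cite{B-K} proved that the topological full
group $[[T]]$ is $\tau$-dense in the full group, and its closure
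among Borel automorphisms was found in \cite[Theorem 2.8]{B-D-K 2}.
Bezuglyi, Dooley, and Medynets \cite{B-D-M} approximated every
aperiodic homeomorphism by homeomorphisms of finite order. Finally,
Medynets \cite[Theorem 2.1]{M} removed all assumptions on $T$: every
Borel automorphism that moves points along their $T$-orbits can be
approximated by periodic elements of $[[T]]$. He also reports an
extension to countable groups, due to Miller \cite{Mil}; we know
that preprint only through this report. Later density theorems, for
other metrics defined by invariant measures, appear in
\cite[Section 4.5]{LM} and \cite{E-N}.

The purpose of this note is to give a simpler proof of Medynets'
theorem (Theorem \ref{main}). The proof in \cite{M} starts by
quoting the Borel Rokhlin lemma \cite[Proposition 3.6]{B-D-K 1}. It
then sorts the periodic orbits into towers, according to their
lengths and the powers of $T$ used along them. Finitely many of
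these towers are shrunk to closed ones, which are in turn enlarged
to disjoint clopen ones, and the homeomorphism is defined level by
level.

We keep the plan of passing through a periodic Borel automorphism,
but replace the work with towers by one observation. If
$g:X\to\Z$ is \emph{any} continuous function, then the points at
which the first $n$ exponents of the map $x\mapsto T^{g(x)}x$ add up
to zero form a clopen set, and the map permutes this set with order
dividing $n$. That elements of $[[T]]$ have clopen sets of
$n$-periodic points is well known for aperiodic $T$. What matters
here is that the map need not be invertible. We may therefore
approximate a Borel exponent by a continuous one with no regard for
injectivity or disjointness.

The Borel step is also proved in full. Cutting orbits at a small set
and closing the pieces into cycles is the classical method; see
\cite{W}, \cite[Chapter 7]{N}, and \cite{B-D-K 1}. Our small set is
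a variant of the markers of Slaman and Steel \cite{S-S} (see also
\cite[Lemma 6.7]{K-M}), which consist of the points lying near a
distinguished accumulation point of their own orbit. We take one
accumulation point for each half of the orbit. This makes a
recurrence lemma and a separate treatment of wandering sets
unnecessary.

\medskip\noindent{\bf Background.} We realize the Cantor set $X$ as
a subset of $[0,1]$ and write $\mathcal B$ for its Borel
$\sigma$-algebra. The group $\aut$ consists of the bijections of $X$
that are Borel together with their inverses, and $\h$ is its
subgroup of homeomorphisms. For two maps $R,S$ of $X$, put
$E(R,S)=\{x : Rx\neq Sx\}$.

\begin{definition} The uniform topology $\tau$ on $\aut$ has the
basic neighborhoods
$$U(S;\mu_1,\ldots,\mu_p;\e)=\{R : \mu_i(E(R,S))<\e
\mbox{ for }i=1,\ldots,p\},$$
where $\mu_1,\ldots,\mu_p$ are arbitrary Borel probability measures
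on $X$ and $\e>0$. The group $\h$ carries the relative topology.
\end{definition}

Let $T\in\h$. For a function $f:X\to\Z$ and $n\geq 1$, set
$$T_fx=T^{f(x)}x,\qquad f^{(n)}(x)=\sum_{j=0}^{n-1}f(T_f^jx).$$
Whether or not $T_f$ is invertible, its $n$-th iterate is
\begin{equation}\label{iterate}
T_f^nx=T^{f^{(n)}(x)}x.
\end{equation}
If $f$ is continuous, that is, locally constant, then $T_f$ and
$f^{(n)}$ are continuous.

The {\it Borel full group} $[T]_B$ consists of all $S\in\aut$ such
that $Sx$ lies in the $T$-orbit of $x$ for every $x$. Each such $S$
equals $T_{n_S}$ for a Borel function $n_S$: let $n_S(x)$ be the
first $k$ in the list $0,1,-1,2,-2,\ldots$ with $Sx=T^kx$. The {\it
topological full group} $[[T]]$ consists of the homeomorphisms of
the form $T_f$ with $f$ continuous. As in \cite{M}, $\mathcal Per_0$
is the set of homeomorphisms of finite order, and
$\mathcal Per_0(T)=\mathcal Per_0\cap[[T]]$.

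We need one standard fact from measure theory.

\begin{lemma}\label{approx} Let $\nu$ be a finite Borel measure on
$X$, let $f:X\to\Z$ be Borel, and let $\eta>0$. Then
$\nu(\{f\neq g\})<\eta$ for some continuous $g:X\to\Z$.
\end{lemma}
\noindent\textsf{Proof.} Choose $K$ with $\nu(\{|f|>K\})<\eta/2$.
The clopen sets form an algebra that generates $\mathcal B$, so
there are clopen sets $V_k$ with
$\sum_{|k|\leq K}\nu(V_k\triangle\{f=k\})<\eta/2$. Take
$g=\sum_{|k|\leq K}k\,1_{V_k}$. \hfill$\square$

\section{Topological Rokhlin lemma}

This section contains the proof of the theorem, followed by two
consequences that are also drawn in \cite{M}.

\begin{theorem}[Medynets]\label{main}
(1) $\mathcal Per_0$ is a dense subset of $(\h,\tau)$.
\\
(2) If $T\in\h$ and $S\in[T]_B$, then every neighborhood
$U=U(S;\mu_1,\ldots,\mu_p;\e)$ contains a homeomorphism
$P\in[[T]]$ of finite order.
\end{theorem}
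\noindent\textsf{Proof.} Taking $S=T$ in (2) gives (1). To prove
(2), put $\mu=\mu_1+\ldots+\mu_p$. There are three steps. (i) We
approximate $S$ by a map $T_f$ whose orbits are finite cycles, on
each of which $f$ sums to zero. (ii) We replace $f$ by a continuous
function $g$. (iii) We keep $T_g$ where the sum is still zero.

\medskip
(i) The real-valued functions
$$\omega_+(x)=\limsup_{j\to\infty}S^jx,\qquad
\omega_-(x)=\limsup_{j\to\infty}S^{-j}x$$
are Borel and constant on $S$-orbits. The Borel sets
$$C_\delta=\{x : 0<|x-\omega_+(x)|<\delta\ \mbox{ or }\
0<|x-\omega_-(x)|<\delta\}$$
decrease to the empty set as $\delta\downarrow0$. Fix $C=C_\delta$
with $\mu(C)<\e/3$. If the $S$-orbit of $x$ is infinite, then the
points $Sx,S^2x,\ldots$ are distinct and a subsequence of them
converges to $\omega_+(x)$, so infinitely many of them lie in $C$.
The same holds for $S^{-1}x,S^{-2}x,\ldots$, using $\omega_-$.

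Let $L$ be the Borel set consisting of the points of $C$ with
infinite $S$-orbit and the largest point of each finite $S$-orbit.
Cutting the orbits after each point of $L$ partitions $X$ into
finite \emph{blocks} $y,Sy,\ldots,S^ry$, each of which meets $L$
exactly in its last point. A finite orbit is a single block. Define
$f=n_S$ outside $L$, and at the last point of each block put
$$f(S^ry)=-\sum_{j=0}^{r-1}n_S(S^jy).$$
The function $f$ is Borel, since the block ending at $x\in L$ has
$r=\min\{j\geq0 : S^{-j-1}x\in L\}$. The sum of $f$ over each block
is zero. The map $Q=T_f$ agrees with $S$ outside $L$ and sends
$S^ry$ to $y$, so it permutes each block cyclically. In particular,
$Q=S$ on the finite $S$-orbits, and hence $E(Q,S)\subset C$.

\medskip
(ii) Choose $m$ so large that the union $D$ of the blocks with more
than $m$ points has $\mu(D)<\e/3$, and put $n=m!$. In $n$ steps of
$Q$, a point $x\notin D$ goes around its block a whole number of
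times. Thus $f^{(n)}(x)=0$ for $x\notin D$.

Lemma \ref{approx}, applied to
$\nu=\sum_{j=0}^{n-1}\mu\circ Q^{-j}$, gives a continuous
$g:X\to\Z$ for which the set
$$B=\{x : g(Q^jx)\neq f(Q^jx)\mbox{ for some }0\leq j<n\}$$
has $\mu(B)<\e/3$. If $x\notin B$, then induction on $j$ shows that
$T_g^jx=Q^jx$ for $0\leq j\leq n$, and so $g^{(n)}(x)=f^{(n)}(x)$.
Therefore
\begin{equation}\label{good}
g^{(n)}(x)=0\quad\mbox{and}\quad T_gx=Sx\qquad
\mbox{for all }x\notin B\cup C\cup D.
\end{equation}

\medskip
(iii) The set $G=\{x : g^{(n)}(x)=0\}$ is clopen. If $x\in G$, then
$T_g^nx=x$ by (\ref{iterate}), and consequently
$$g^{(n)}(T_gx)=g^{(n)}(x)-g(x)+g(T_g^nx)=0.$$
Thus $T_g$ maps $G$ into itself, and $T_g^n$ is the identity on $G$.
Define
$$Px=\left\{\begin{array}{ll}
T_gx & \mbox{if }x\in G,\\
x & \mbox{if }x\notin G.
\end{array}\right.$$
Then $P^n$ is the identity on $X$, and $P=T_{g1_G}$ with $g1_G$
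continuous. So $P$ is a homeomorphism, with inverse $P^{n-1}$, and
$P\in[[T]]$. By (\ref{good}), $E(P,S)\subset B\cup C\cup D$. Hence
$\mu(E(P,S))<\e$ and $P\in U$. \hfill$\square$

\medskip\noindent{\bf Remark.} (1) The set $G$ cannot be replaced by
$\{x : T_g^nx=x\}$, which need not be open when $T$ has periodic
points. An example is the shift on $\{0,1\}^{\Z}$ with $g=1$. This
is why step (i) adjusts the exponent on finite $S$-orbits, although
the map does not change there.

(2) The same proof gives the extension attributed to Miller in
\cite{M}. Let a countable group $\Gamma$ act by homeomorphisms on a
zero-dimensional Polish space $X$, and let $S$ be a Borel
automorphism with $Sx\in\Gamma x$ for all $x$. Embed $X$ in $[0,1]$;
the values of $\omega_\pm$ are not required to lie in $X$. For
$f:X\to\Gamma$, put $T_fx=f(x)x$ and
$f^{(n)}(x)=f(T_f^{n-1}x)\cdots f(T_fx)f(x)$, and read the identity
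$e$ in place of the exponent $0$. In Lemma \ref{approx}, approximate
finitely many level sets $\{f=\gamma\}$ by clopen sets $V_\gamma$,
and let $g(x)$ be the first $\gamma$ with $x\in V_\gamma$, or $e$ if
there is none. In step (i), put
$f(S^ry)=(n_S(S^{r-1}y)\cdots n_S(y))^{-1}$. The identity
$$f^{(k)}(T_fx)=f(T_f^kx)\,f^{(k)}(x)\,f(x)^{-1}$$
shows that the product around a block is $e$ from every starting
point. Applied to $g$, it gives $T_gG\subset G$ in step (iii).
Nothing else changes.

\bigskip\noindent{\bf Clopen partitions and full groups}
\medskip

The results of \cite{M} on the Rokhlin property and on topologically
free homeomorphisms use a slightly sharper form of the theorem
\cite[Corollary 2.2]{M}. The homeomorphism constructed above already
has the required property.

\begin{corollary} In Theorem \ref{main}(2), $P$ can be chosen so
that, for every $d$, its points of least period $d$ form a clopen
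set.
\end{corollary}
\noindent\textsf{Proof.} Take $P$ from step (iii). All least periods
divide $n$. Let $d$ divide $n$, and let $x\in G$. If $P^dx=x$, then
$0=g^{(n)}(x)=(n/d)\,g^{(d)}(x)$. Conversely, $g^{(d)}(x)=0$ implies
$P^dx=x$ by (\ref{iterate}). So the fixed points of $P^d$ form the
clopen set $(X\setminus G)\cup\{g^{(d)}=0\}$. Removing the
corresponding sets for the proper divisors of $d$ leaves a clopen
set. \hfill$\square$

\begin{corollary} For every $T\in\h$, both $\mathcal Per_0(T)$ and
$[[T]]$ have closure $[T]_B$ in $(\aut,\tau)$.
\end{corollary}
\noindent\textsf{Proof.} In view of Theorem \ref{main}, we only have
to check that $[T]_B$ is closed. If $R\notin[T]_B$, then $Rx$ lies
outside the $T$-orbit of $x$ for some $x$. For the point mass
$\delta_x$, the neighborhood $U(R;\delta_x;1/2)$ misses $[T]_B$.
\hfill$\square$

\begin{thebibliography}{B-D-K 2}

\bibitem[B-D-K 1]{B-D-K 1} S.~Bezuglyi, A.H.~Dooley, and
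J.~Kwiatkowski, Topologies on the group of Borel automorphisms of a
standard Borel space, {\it Topol. Methods Nonlinear Anal.}, {\bf 27}
(2006), 333--385.

\bibitem[B-D-K 2]{B-D-K 2} S.~Bezuglyi, A.H.~Dooley, and
J.~Kwiatkowski, Topologies on the group of homeomorphisms of a
Cantor set, {\it Topol. Methods Nonlinear Anal.}, {\bf 27} (2006),
299--331.

\bibitem[B-D-M]{B-D-M} S.~Bezuglyi, A.H.~Dooley, and K.~Medynets,
The Rokhlin lemma for homeomorphisms of a Cantor set, {\it Proc.
Amer. Math. Soc.}, {\bf 133} (2005), 2957--2964.

\bibitem[B-K]{B-K} S.~Bezuglyi and J.~Kwiatkowski, The topological
full group of a Cantor minimal system is dense in the full group,
{\it Topol. Methods Nonlinear Anal.}, {\bf 16} (2000), 371--397.

\bibitem[E-N]{E-N} G.A.~Elliott and Z.~Niu, Classification of
uniform tracial Cartan pairs for amenable group actions, preprint,
2026, arXiv:2611.40355.

\bibitem[Hal]{Hal} P.~Halmos, Approximation theories for
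measure-preserving transformations, {\it Trans. Amer. Math. Soc.},
{\bf 55} (1944), 1--18.

\bibitem[K-M]{K-M} A.S.~Kechris and B.D.~Miller, {\it Topics in
Orbit Equivalence}, Lecture Notes in Math. {\bf 1852}, Springer,
2004.

\bibitem[LM]{LM} F.~Le Ma\^{\i}tre, On a measurable analogue of
small topological full groups, {\it Adv. Math.}, {\bf 332} (2018),
235--286; arXiv:1608.07399.

\bibitem[M]{M} K.~Medynets, On approximation of homeomorphisms of a
Cantor set, {\it Fund. Math.}, {\bf 194} (2007), 1--13;
arXiv:math/0510032.

\bibitem[Mil]{Mil} B.~Miller, Density of topological full groups,
preprint, 2006 (as cited in \cite{M}).

\bibitem[N]{N} M.~Nadkarni, {\it Basic Ergodic Theory}, 2nd edition,
Birkh\"auser, 1998.

\bibitem[Ro]{Ro} V.A.~Rokhlin, Selected topics from the metric
theory of dynamical systems (Russian), {\it Uspekhi Mat. Nauk},
{\bf 4} (1949), no.~2, 57--128.

\bibitem[S-S]{S-S} T.~Slaman and J.~Steel, Definable functions on
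degrees, in {\it Cabal Seminar 81--85}, Lecture Notes in Math.
{\bf 1333}, Springer, 1988, 37--55.

\bibitem[W]{W} B.~Weiss, Measurable dynamics, {\it Contemp. Math.},
{\bf 26} (1984), 395--421.

\end{thebibliography}
\end{document}
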